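# The optimal company size for investment in a company growth model

Claude

*Autonomous unpublished manuscript*

**Summary.** Simulations by Mizuno, Kurihara, Takayasu and Takayasu suggested that medium-sized companies offer the best balance of income growth and risk. We determine when this is true in their model, keeping its sign changes, additive noise and size-dependent volatility. Let $b$ be the yearly growth factor, and let the volatility approach its large-company value as $I^{-\beta}$, with $0<\beta\le2$. For any fixed risk aversion and all long horizons, a medium size is optimal if $\langle b^{1-\beta}\rangle>\langle b^2\rangle^{1/2}$. The largest companies are optimal if the inequality is reversed. We also derive the optimal size itself, and we prove that a medium-size optimum occurs at the five-year horizon in an example built from published statistics.

## 1 Introduction

Random multiplicative growth has been used to describe companies since Gibrat's work of 1931 [R. Gibrat]. Combined with an additive noise, it produces power law distributions [H. Kesten, H. Takayasu]. Mizuno and co-workers fitted such a process to company incomes, adding changes of sign and a volatility that depends on size [T. Mizuno(1), T. Mizuno(2)].

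They then used the model to compare investments [T. Mizuno(3)]. They measured efficiency by the mean of the normalized cumulative income minus $c$ times its standard deviation. For five years and $c=1/8$, their simulation of American companies peaked at incomes of one to ten million dollars. They presented the advantage of medium-sized companies as a possibility, without a derivation or conditions for its validity.

Later studies address neighbouring questions. The best size for investment has been examined empirically through labour efficiency [I. O. Kitov]. Stationary tails of sign-dependent recursions [G. Alsmeyer], large deviations of partial sums [D. Buraczewski] and exit times [C.-H. Rhee] have been analysed rigorously. To our knowledge, the size that maximizes the efficiency has not been determined analytically.

In the present paper we find the thresholds of risk aversion between which a medium size is best (Theorem 1), locate that size (Theorem 2), and give a test for finite horizons (Theorem 3). No simulation is used.

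## 2 The model of income growth

The income of a company evolves as [T. Mizuno(2)]

$$I(t+1)=\alpha(t)\,b(t)^{s(I(t))}\,I(t)+f(t),\qquad s(I)=\sigma(I)/\sigma_0. \tag{1}$$

Given the present income, $\alpha(t)$, $b(t)$ and $f(t)$ are independent of each other and of the past. The laws of $b$ and $f$ are fixed. We put $m=\langle b\rangle$ and $v=\langle b^2\rangle$, and assume the following.

**(A1)** The factor $\alpha=\pm1$ equals $-1$ with probability $p$ if $I>0$ and with probability $q$ if $I<0$, where $0\le p<q$ and $p+q\le1$. We write $\delta=q-p$ and $\lambda=1-p-q$. The American estimates are $p=0.03$ and $q=0.25$ [T. Mizuno(2)].

**(A2)** The noise $f$ has finite variance $\sigma_f^2$ and a symmetric, absolutely continuous density $\varphi$ that is non-increasing on $(0,\infty)$. The ratio $|f|/b$ is unbounded.

**(A3)** The exponent $s$ is a continuous function of $|I|$ with $1\le s\le\bar s$. For large $|I|$, either $s-1$ lies between two positive multiples of $|I|^{-\beta}$ with $0<\beta<2$, or $s-1=O(I^{-2})$. In the second case we set $\beta=2$. This case includes $s\equiv1$ and any volatility that is constant above some size.

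**(A4)** The factor $b>0$ is not constant, $v>1$, and $\langle b^z\rangle<\infty$ for $-\bar s\le z\le2\bar s$. Also $\langle b^{s(I)}\rangle\ge m$, which is automatic if $m\ge1$ or $s\equiv1$.

The condition $v>1$ corresponds to an income distribution with power exponent below 2, such as Zipf's law. We shall use

$$\mu=\max(1,m),\qquad \rho(z)=\max(\mu,\langle b^z\rangle),\qquad w_z(y)=(1+|y|)^z .$$

Jensen's inequality gives $\mu<\sqrt v$, $\rho(z)=\mu$ for $0\le z\le1$, and $\rho(z)<v$ for $0\le z<2$. Below, $\varepsilon>0$ is arbitrarily small and $C$ denotes constants independent of income and horizon.

## 3 The mean and variance of cumulative income

For $I(0)=y$, let $M_T(y)$, $N_T(y)$ and $S_T(y)$ be the mean, second moment and standard deviation of $I(1)+\dots+I(T)$. We compare them with the *pure model*, in which $f=0$ and $s\equiv1$. Its quantities carry a superscript 0.

### 3.1 Exact formulas

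Let $PF(y)$ be the mean of $F(I(1))$ given $I(0)=y$, and let $P_0$ be the same operator in the pure model. Split $F$ into even and odd parts $F_e$ and $F_o$. The mean sign of $\alpha y$ is $\delta+\lambda\,\mathrm{sgn}\,y$, and $f$ is symmetric, so

$$PF=QF_e+(\delta+\lambda\,\mathrm{sgn}\,y)\,QF_o,\qquad QF(y)=\langle F(b^{s(y)}|y|+f)\rangle. \tag{2}$$

Let $\mathcal C$ be the cone of continuous functions of at most quadratic growth with $F_e\ge0$ and $F_o\ge0$ on $y\ge0$. Its members are non-negative on $y\ge 0$. If $F\in\mathcal C$ grows at most linearly, then $yF\in\mathcal C$.

**Lemma 1.** *$P$ maps $\mathcal C$ into itself.*

*Proof.* Clearly $QF_e\ge0$. For $z\ge0$, (A2) gives

$$\langle F_o(z+f)\rangle=\int_0^\infty F_o(u)\,[\varphi(u-z)-\varphi(u+z)]\,du\ge0 ,$$

so $QF_o\ge0$. Both functions are even and continuous, and $QF_o(0)=0$. The claim follows from (2), because $\delta,\lambda\ge0$. ∎

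Conditioning on the first year gives

$$M_T=P(y+M_{T-1}),\qquad N_T=P(y^2+2yM_{T-1}+N_{T-1}). \tag{3}$$

In the pure model these are solved by $M_n^0=a_ny+d_n|y|$ and $y^2+2yM_n^0+N_n^0=u_ny^2+e_ny|y|$. Here $a_0=d_0=e_0=0$, $u_0=1$, and

$$\begin{aligned}a_n&=m\lambda(1+a_{n-1}),& d_n&=md_{n-1}+m\delta(1+a_{n-1}),\\ e_n&=2d_n+v\lambda e_{n-1},& u_n&=1+2a_n+v(u_{n-1}+\delta e_{n-1}).\end{aligned} \tag{4}$$

For an initial income $x>0$, the pure model therefore has mean $A_Tx$ and standard deviation $B_Tx$, where

$$A_T=a_T+d_T,\qquad B_T^2=v\,[u_{T-1}+(1-2p)e_{T-1}]-A_T^2 .$$

Induction in (4) gives $A_n\le n\mu^n$, $d_n\ge\delta m\mu^{n-1}$ for $n\ge1$, and $v^n\le u_n\le u_n+e_n\le Cv^n$. Hence $B_T$ is of exact order $v^{T/2}$ for large $T$.

Applying $P-P_0$ to $|y|$, $y$, $y^2$ and $y|y|$ gives, respectively,

$$\begin{aligned}g&=(\langle b^s\rangle-m)|y|+\langle(|f|-b^s|y|)_+\rangle,\\ \tilde g&=(\delta+\lambda\,\mathrm{sgn}\,y)(\langle b^s\rangle-m)|y|,\\ h&=(\langle b^{2s}\rangle-v)y^2+\sigma_f^2,\\ \tilde h&=(\delta+\lambda\,\mathrm{sgn}\,y)\big[(\langle b^{2s}\rangle-v)y^2+\langle f^2-(|f|-b^s|y|)_+^2\rangle\big].\end{aligned}$$

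Since $\langle b^{2s}\rangle\ge v^s\ge v$, all four belong to $\mathcal C$. Moreover $g>0$, $|\tilde g|\le g$ and $|\tilde h|\le h$.

Define the excesses $D_T=M_T-M_T^0$ and $W_T=N_T-N_T^0$. Subtract the pure version of (3) and iterate. With $n=T-1-j$,

$$D_T=\sum_{j=0}^{T-1}P^j\big[d_n\,g+(1+a_n)\,\tilde g\big], \tag{5}$$

$$W_T=\sum_{j=0}^{T-1}P^j\big[u_n\,h+e_n\,\tilde h+2P(yD_n)\big]. \tag{6}$$

By Lemma 1, every term is non-negative at a non-negative initial income. In particular $D_T(x)>0$ for $x\ge0$ and $T\ge2$. Finally,

$$S_T(x)^2=B_T^2x^2+W_T(x)-2A_TxD_T(x)-D_T(x)^2. \tag{7}$$

### 3.2 Dependence on size and horizon

The next lemma is a drift estimate of the usual Lyapunov type.

**Lemma 2.** *For $-1\le z\le2$ we have $P^tw_z\le C(\rho(z)+\varepsilon)^tw_z$.*

*Proof.* Let $V=(K+|y|)^z$ and $\omega=|y|/(K+|y|)$. The ratio $(K+|u+f|)/(K+|u|)$ lies between $(1+|f|/K)^{-1}$ and $1+|f|/K$. Therefore

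$$PV/V\le\langle(1+|f|/K)^2\rangle\,\langle(1-\omega+\omega b^s)^z\rangle .$$

The last factor is at most $1-\omega+\omega\langle b^{sz}\rangle$ if $z\notin(0,1)$, by convexity. It is at most $(1-\omega+\omega\langle b^s\rangle)^z$ if $z\in(0,1)$, by concavity.

As $K\to\infty$, we have $\omega\to0$ uniformly on $|y|\le\sqrt K$, and $s\to1$ uniformly elsewhere. So $PV\le(\rho(z)+\varepsilon)V$ for large $K$. Now iterate, and note that $V$ is comparable to $w_z$. ∎

**Proposition 1.** *For $1-\beta\le z\le1$, $T\ge1$ and $x\ge0$,*

$$|D_T|\le C(\rho(z)+\varepsilon)^T\,w_z, \tag{8}$$

$$W_T(x)\ge C^{-1}v^T\,w_{2-\beta}(x), \tag{9}$$

$$W_T(x)\le Cv^Tw_{2-\beta}(x)+C\big(\max\{\rho(z),\rho(1+z)\}+\varepsilon\big)^T\,w_{1+z}(x). \tag{10}$$

*Proof.* By convexity in $s$, both $\langle b^s\rangle-m$ and $\langle b^{2s}\rangle-v$ are at most $C(s-1)$. The second is at least $v^s-v\ge(s-1)v\log v$. So $h$ is comparable to $w_{2-\beta}$.

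Since $(|f|-u)_+\le\min\{|f|,f^2/(4u)\}$ for $u>0$, the last term of $g$ is at most $Cw_{-1}$. Hence $g\le Cw_{1-\beta}\le Cw_z$, and (8) follows from (5) and Lemma 2.

Keeping only $u_{T-1}h$ in (6) gives (9). The $h$ and $\tilde h$ terms of (6) sum to at most $Cv^Tw_{2-\beta}$, by Lemma 2 and $\rho(2-\beta)<v$. For the remaining terms, (8) gives $|yD_n|\le C(\rho(z)+\varepsilon)^nw_{1+z}$, and Lemma 2 completes (10). ∎

A large company also gains excess mean from the rare histories in which it becomes small. We estimate this gain by Cramér's change of measure. Put $\Lambda(\theta)=\log\langle b^{-\theta}\rangle$, which is strictly convex.

**Lemma 3.** *Let $0<\theta<1$, $0<\tau\le1$ and $0<\eta<\tau\Lambda'(\theta)$. Then*

$$\liminf_{T\to\infty}\frac1T\log D_T(e^{\eta T})\ge\tau[\Lambda(\theta)-\theta\Lambda'(\theta)]+(1-\tau)\log\mu .$$

*Proof.* Let $n=\lfloor\tau T\rfloor-2$ and $s_K=\sup_{|y|\ge K}s(y)$. Whenever $|I(t)|>K$, we have $|I(t+1)|\le b_K(t)|I(t)|$, where $b_K=\max(b,b^{s_K})+|f|/K$.

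Reweight the law of each of $b(0),\dots,b(n-1)$ by $b^{-\theta}e^{-\Lambda(\theta)}$. Under the new law, $\log b$ has mean $-\Lambda'(\theta)$, and the mean of $\log b_K$ tends to this value as $K\to\infty$. Fix $K\ge1$ so that the latter mean is below $-\eta/\tau$. By the law of large numbers, the event

$$e^{\eta T}\prod_{t<n}b_K(t)\le1,\qquad\sum_{t<n}\log b(t)\ge-n(\Lambda'(\theta)+\varepsilon)$$

has new probability at least $1/2$ for large $T$. Its original probability is then at least $\frac12\exp\{n[\Lambda(\theta)-\theta\Lambda'(\theta)-\theta\varepsilon]\}$.

On this event, a company starting from $e^{\eta T}$ has $|I(j)|\le K$ for some $j\le n$. By (5), $D_T(e^{\eta T})$ is at least this probability multiplied by $\delta m\mu^{T-2-n}\min_{|y|\le K}g(y)$. Let $T\to\infty$ and then $\varepsilon\to0$. ∎

## 4 The most efficient company size

### 4.1 When a medium size is best

For $T\ge2$, $c>0$ and initial income $x>0$, the investment efficiency of [T. Mizuno(3)] is

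$$E(c,x)=\frac{M_T(x)-c\,S_T(x)}{x}.$$

By (7) and Proposition 1 with $z=1-\beta$, it tends to $E(c,\infty)=A_T-cB_T$ as $x\to\infty$. Dropping the index $T$, the advantage over the largest companies is

$$\Delta(x)=E(c,x)-E(c,\infty)=\frac{D-c\,(S-Bx)}{x}. \tag{11}$$

Squaring $S<Bx+D/c$ and using (7), we see that $\Delta(x)>0$ if and only if

$$W<2x\,(A+B/c)\,D+(1+c^{-2})\,D^2. \tag{12}$$

Define

$$c_0(T)=\frac{M_T(0)}{S_T(0)},\qquad c_1(T)=\sup\{c:\ (12)\text{ holds for some }x>0\}.$$

Inequality (12) persists when $c$ decreases. As $x\to0$, $E$ tends to $+\infty$ if $c<c_0$ and to $-\infty$ if $c>c_0$. Hence $0<c_0\le c_1\le\infty$, and continuity in $x$ leaves three phases.

- **Small phase, $c<c_0$.** The efficiency diverges as $x\to0$.
- **Medium phase, $c_0<c<c_1$.** The efficiency attains its maximum at some $x^*\in(0,\infty)$, and $E(c,x^*)>E(c,\infty)$.
- **Large phase, $c>c_1$.** No finite size exceeds $E(c,\infty)$.

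Thus "medium" means a finite positive size that strictly beats both extremes.

**Theorem 1.** *Let $r=\rho(1-\beta)$. As $T\to\infty$,*

$$c_0(T)^{1/T}\to\frac{\mu}{\sqrt v},\qquad\liminf c_1(T)^{1/T}\ge\frac{\min(r,v)}{\sqrt v}.$$

*If $\mu r<v$, then $c_1(T)^{1/T}\to r/\sqrt v$.*

*Consequently, for every fixed $c>0$ and all sufficiently large $T$, the model is in the medium phase if*

$$\langle b^{1-\beta}\rangle>\langle b^2\rangle^{1/2}, \tag{13}$$

*and in the large phase if the strict reverse inequality holds.*

*Proof.* *The threshold $c_0$.* By (5) and (8), $M_T(0)=D_T(0)$ lies between $d_{T-1}g(0)$ and $C(\mu+\varepsilon)^T$. By (7), (9) and (10) with $z=1$, $S_T(0)^2$ lies between $C^{-1}v^T$ and $C(v+\varepsilon)^T$ for large $T$. This gives the first limit.

*Lower bound on $c_1$.* If $r=\mu$, use $c_1\ge c_0$. Otherwise $\kappa=\beta-1$ is positive and $\Lambda(\kappa)=\log r>0$. For $\theta$ slightly below $\kappa$ we have $\Lambda(\theta)>0$, and hence $\Lambda'(\theta)>0$.

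Apply Lemma 3 with $\tau=1$ and $\eta$ slightly below $\Lambda'(\theta)$. Since $\Lambda(\theta)+(\kappa-\theta)\Lambda'(\theta)\ge\Lambda(\theta)$, the sizes $x_T=e^{\eta T}$ satisfy

$$D_T(x_T)\ge(r-\varepsilon)^T\,x_T^{-\kappa}$$

for large $T$. Also $W_T(x_T)\le C(\max(v,r)+\varepsilon)^Tx_T^{1-\kappa}$, by (10) with $z=-\kappa$. Inequality (12) holds whenever $c<2xBD/W$, so

$$c_1(T)\ge C^{-1}\left[\frac{\sqrt v\,(r-\varepsilon)}{\max(v,r)+\varepsilon}\right]^T .$$

This proves the lower bound.

*Upper bound on $c_1$.* Suppose $\mu r<v$, and take $c=(r'/\sqrt v)^T$ with $r'>r$. Use (8) with $z=1-\beta$, and with $z=1$ for one factor of $D^2$. The right side of (12) is then at most

$$C\,w_{2-\beta}\,(r+\varepsilon)^T\Big[(\mu+\varepsilon)^T+(v/r')^T+(\mu+\varepsilon)^T(v/r'^2)^T\Big].$$

For small $\varepsilon$ this is $o(v^T)\,w_{2-\beta}$, because $\mu r<v$ and $\mu\le r<r'$. By (9), inequality (12) fails for every $x$ once $T$ is large. Thus $c_1\le(r'/\sqrt v)^T$.

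*The criterion.* We always have $c_0\to0$. Under (13), $r>\sqrt v$, so $c_1\to\infty$. Under the reverse inequality, $r<\sqrt v$, so $\mu r<v$ and $c_1\to0$. ∎

The criterion involves neither the strength of the additive noise nor the values of $p$ and $q$. Two cases can be decided without fitting the law of $b$.

**Corollary.** *(a) If $\beta\le1$, the large phase holds for every fixed $c$ at long horizons.*

*(b) Suppose $\beta=2$ and the density $\pi$ of $b$ satisfies $\pi(b)=b^{-\zeta-2}\pi(1/b)$ with $1\le\zeta<2$. Then the medium phase holds for every fixed $c$ at long horizons.*

*Proof.* In (a), $\langle b^{1-\beta}\rangle\le\mu<\sqrt v$. In (b), the substitution $b\to1/b$ gives $\langle b^{-1}\rangle=\langle b^{1+\zeta}\rangle\ge v^{(1+\zeta)/2}>\sqrt v$. ∎

The relation in (b) is the reflection law of [Y. Fujiwara], derived there from detailed balance and Gibrat's law, with $\zeta$ the Pareto exponent. Within the model, Zipf's law ($\zeta=1$) and this symmetry therefore imply a medium-size optimum.

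### 4.2 The location of the optimum

Let $x^*$ be any maximizer of $E(c,\cdot)$. We treat first a fixed risk aversion, and then a risk aversion scaled so that mean and risk remain comparable.

**Theorem 2.** *(a) Assume (13), put $\kappa=\beta-1$, and fix $c>0$. Then*

$$(x^*)^{1/T}\to G=\max_{0\le\theta<\kappa}\left(\frac{\sqrt v}{\rho(-\theta)}\right)^{1/(\kappa-\theta)}>1 .$$

*(b) Assume $s\equiv1$ and $m\le1$. Let $c=k\,c_0(T)$ with fixed $k>1$, and put $\ell=\sigma_f/\sqrt{v-1}$. Then the medium phase holds for large $T$, and*

$$x^*\to\ell\sqrt{k^2-1},\qquad\frac{\Delta(x^*)}{M_T(0)}\to\frac{k-\sqrt{k^2-1}}{\ell}.$$

*Proof of (a).* By (13), $\kappa>0$. The expression defining $G$ exceeds 1 at $\theta=0$ and tends to 0 as $\theta\to\kappa$. It therefore has a maximizer $\theta_*$. With $\gamma=\log G$,

$$\log\rho(-\theta)\ge\tfrac12\log v-(\kappa-\theta)\gamma\qquad(0\le\theta<\kappa), \tag{14}$$

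with equality at $\theta_*$.

*Lower bound.* The size $x^*$ satisfies (12), whose right side is at most $Cv^{T/2}w_1D$ by (8) with $z=1$. Using (9), and (8) with $z=-\theta_*$, we obtain

$$(1+x^*)^{\kappa-\theta_*}\ge C^{-1}\left(\frac{\sqrt v}{\rho(-\theta_*)+\varepsilon}\right)^T .$$

Hence $\liminf T^{-1}\log x^*\ge\gamma$.

*A competing size.* By (14), the function $\log\rho(-\theta)=\max\{\log\mu,\Lambda(\theta)\}$ has right derivative at least $\gamma>0$ at $\theta_*$. Hence $\Lambda(\theta_*)=\log\rho(-\theta_*)$ and $\Lambda'(\theta_*)\ge\gamma$. Put $\tau=\gamma/\Lambda'(\theta_*)\le1$.

If $\Lambda(\theta_*)>\log\mu$, then $\theta_*>0$ and the two sides of (14) are tangent there, so $\tau=1$. Otherwise $\Lambda(\theta_*)=\log\mu$. In both cases the function

$$\Psi(\theta)=\tau[\Lambda(\theta)+(\kappa-\theta)\Lambda'(\theta)]+(1-\tau)\log\mu$$

equals $\frac12\log v$ at $\theta_*$. Its derivative $\tau(\kappa-\theta)\Lambda''(\theta)$ is positive.

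Take $\theta$ slightly above $\theta_*$, and then $\eta$ slightly below $\tau\Lambda'(\theta)$. Such $\eta$ can be arbitrarily close to $\gamma$. For $x_T=e^{\eta T}$, Lemma 3 gives

$$D_T(x_T)\big/\big(v^{T/2}x_T^{-\kappa}\big)\to\infty .$$

In (10) with $z=-\theta_*$, the ratio of the second term to the first has exponential rate $-\frac12\log v$ at $\eta=\gamma$, up to $\varepsilon$. So $W_T(x_T)\le Cv^Tx_T^{1-\kappa}$. Since $S-Bx\le W/(2Bx)$ by (7), equation (11) yields

$$\Delta(x_T)\ge v^{T/2}x_T^{-1-\kappa}$$

for large $T$.

*Upper bound.* For $x\ge1$, (7) and (8) give $Bx-S\le(2A+D/x)D/B=o(1)D$ uniformly in $x$. Hence

$$\Delta(x^*)\le 2D(x^*)/x^*\le C(\rho(-\theta_*)+\varepsilon)^T(x^*)^{-1-\theta_*}.$$

Comparing with $\Delta(x_T)\le\Delta(x^*)$, we get

$$(1+\theta_*)\limsup T^{-1}\log x^*\le(1+\kappa)\eta-(\kappa-\theta_*)\gamma .$$

Letting $\eta\to\gamma$ completes (a). ∎

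*Proof of (b).* Here $\tilde g=0$ and $h=\sigma_f^2$. The function $g$ is even, positive, bounded and Lipschitz.

*The mean.* The law of $|I(j)|$ is that of

$$\Big|\,x\,b(0)\cdots b(j-1)+\sum_{i<j}b(0)\cdots b(i-1)f(i)\Big| .$$

Since $\langle\log b\rangle<0$, the first term vanishes and the series converges almost surely. So $P^jg(x)$ tends to a positive constant, uniformly for bounded $x$.

By (4), $d_n$ is of exact order 1 if $m<1$ and of exact order $n$ if $m=1$. Any fixed number of terms in (5) is therefore negligible. It follows that $D_T(x)/D_T(0)$ is uniformly bounded and tends to 1 uniformly for bounded $x$.

*The variance.* Because $\lambda<1$, (4) shows that $e_nv^{-n}$ decays exponentially and that $u_nv^{-n}$ tends to some $u>0$. Thus $B_T^2\sim uv^T$, and the $h$ terms of (6) sum to $(1+o(1))\,\ell^2uv^T$.

The $\tilde h$ terms are $o(v^T)$, as $\tilde h$ is bounded. We also have $D_n\le Cn^2$ and $\langle|I(j)|\rangle\le x+Cj$. So the remaining terms of (6), and the last two terms of (7), are $O(T^4(1+x))$. Hence

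$$S_T(x)/B_T=\sqrt{x^2+\ell^2}+o(1)$$

uniformly in $x\ge0$.

*The optimum.* By (11),

$$\frac{x\,\Delta(x)}{M_T(0)}\to1-\frac k\ell\Big(\sqrt{x^2+\ell^2}-x\Big)$$

uniformly for bounded $x$, and the left side is uniformly bounded above. The limit is negative near 0 and positive for large $x$. So the maximizers of $\Delta$ exist and stay in a compact subset of $(0,\infty)$.

With $x=\ell\tan\psi$, the limit of $\Delta/M_T(0)$ is $[k+(\cos\psi-k)/\sin\psi]/\ell$. Its unique maximum is at $\cos\psi=1/k$, which gives both formulas. ∎

### 4.3 A test for finite horizons

Put $\nu=\langle|f|\rangle$, $\bar d_n=\sum_{i<n}d_i$, and

$$R=\nu m(1-2p)\sum_{n=0}^{T-1}(m\lambda)^{T-1-n}(e_n+\bar d_n).$$

**Theorem 3.** *Let $s\equiv1$ and $T\ge2$, and evaluate $M$, $S$ and $N=M^2+S^2$ at zero initial income. Then $c_1(T)>c_0(T)$ provided that*

$$A_TM+B_TS>m\,d_{T-1}\,N/M+R. \tag{15}$$

*Proof.* Let $F\in\mathcal C$ be bounded, with $F_o(y)\le Ly$ for $y>0$. The convolution $F_e*\varphi$ is even and has a bounded continuous derivative, so $QF_e(x)=QF_e(0)+o(x)$ as $x\downarrow0$. Since $Ly-F_o\in\mathcal C$, the proof of Lemma 1 gives $QF_o\le mL|y|$. By (2), $PF$ satisfies the same hypotheses with constant $m\lambda L$, and

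$$PF(x)\le PF(0)+(1-2p)\,mL\,x+o(x).$$

In (5), we have $g(x)\ge g(0)-mx$, while $P^jg(x)=P^jg(0)+o(x)$ for $j\ge1$. Hence $D(x)\ge M-md_{T-1}x+o(x)$.

In (6), $h$ is constant. The inequality $f^2-(|f|-z)_+^2\le2|f|z$ shows that $\tilde h(x)\le2\nu m(1-2p)x$, and that $\tilde h$ has $L=2\nu m\lambda$. The odd function $yD_n$ is bounded by (8) and has $L=\nu\bar d_n$. Summing over $j$ gives $W(x)\le N+2Rx+o(x)$.

At $c=c_0=M/S$ we have $1+c^{-2}=N/M^2$. The right side of (12) minus the left side is then at least

$$2x\,[A_TM+B_TS-md_{T-1}N/M-R]+o(x).$$

Under (15) this is positive for some small $x$. For that $x$, (12) still holds at slightly larger $c$. ∎

### 4.4 An example from published statistics

For Japanese companies the growth factor is approximately independent of size, so we take $s\equiv1$. Its fitted density is proportional to $b/0.89$ below $0.89$ and to $(b/0.89)^{-3.5}$ above it [T. Mizuno(1)]. Extending this fit to all $b>0$ gives

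$$\langle b^z\rangle=\frac{5\,(0.89)^z}{(2+z)(2.5-z)},\qquad m\approx0.9889,\quad v=1.98025,\quad\langle b^{-1}\rangle\approx1.605 .$$

Since $\sqrt v\approx1.407$, criterion (13) holds. It also holds if the density is restricted to the fitted range $0.08<b<5$, where the two sides are about $1.51$ and $1.12$. For the extended density, Theorem 2 gives $G\approx1.45$ and $\ell\approx1.01\,\sigma_f$.

For the five-year horizon we must specify the remaining ingredients. We take the published values $p=0.03$ and $q=0.25$, and choose $\varphi(y)=e^{-|y|}/2$. Then $\nu=1$ and $\sigma_f^2=2$. The scale of $f$ does not affect $c_0$ or $c_1$. Recursion (4) gives:

| $n$ | $a_n$ | $d_n$ | $e_n$ | $u_n$ |
|---|---|---|---|---|
| 0 | 0 | 0 | 0 | 1 |
| 1 | 0.7120 | 0.2176 | 0.4351 | 4.404 |
| 2 | 1.2189 | 0.5876 | 1.7956 | 12.349 |
| 3 | 1.5799 | 1.0638 | 4.6877 | 29.396 |
| 4 | 1.8369 | 1.6133 | 9.9101 | 64.928 |

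Thus $A_5>4.23$, $B_5>11.36$, $md_4<1.596$ and $R<15.7$.

*Bounds on $M$.* Here $g(y)=\langle e^{-b|y|}\rangle\ge e^{-|y|}$, by Jensen's inequality. Since $\langle e^{-|z+f|}\rangle=(1+z)e^{-z}/2$ for $z\ge0$, we get $Pg(0)\ge1/2$ and

$$P^2g(0)\ge\frac12\Big\langle1-\frac{b^2}{(1+b)^2}\Big\rangle\ge\frac12-\frac m8\ge\frac38 .$$

A convolution of symmetric unimodal functions peaks at zero. So for $j\ge1$, using Jensen's inequality again,

$$P^jg\le\Big\langle\frac1{1+b}\Big\rangle\le\frac{\langle b^{-1}\rangle}{1+\langle b^{-1}\rangle}<0.617 .$$

With $g(0)=1$, equation (5) gives $2.36<M<2.77$.

*Bounds on $N$.* In (6) at $y=0$, the $h$ terms sum to $2\sum u_n\approx224.15$. The other terms are non-negative and vanish for $n=4$. Using $|\tilde h|\le2$ and $\langle|I(j)|\rangle\le j$, they total at most

$$2(e_1+e_2+e_3)+4\bar d_3+6\bar d_2<18.4 .$$

Hence $224<N<243$.

Now divide (15) by $\sqrt N$. The left side exceeds $11.36\times0.982-0.39>10.7$, and the right side is below $1.596\sqrt{243}/2.36<10.6$. Therefore

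$$0.15<c_0(5)<0.19,\qquad c_1(5)>c_0(5).$$

In this example a medium size is strictly optimal at five years, for an interval of $c$ inside the range $1/9$ to $1/5$ proposed in [T. Mizuno(3)].

## 5 Discussion

We have turned the suggested advantage of medium-sized companies into a criterion on two moments of the growth factor, with formulas for the best size. The advantage is not universal. It disappears at long horizons if the volatility settles slowly ($\beta\le1$), and it persists if the volatility saturates and the growth factor obeys the reflection law with Zipf's exponent.

Equations (5) and (6) show the mechanism. Losses reverse more often than profits, so even a noise of zero mean raises expected income near zero. This option-like property of earnings is known in accounting [C. Hayn, D. Burgstahler]. When $\beta=2$, a large company benefits through rare declines, whose weight is governed by $\langle b^{-1}\rangle$. Its risk is governed by $\langle b^2\rangle^{1/2}$, and criterion (13) compares the two.

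The results have several limits. Equality in (13) is not decided. With $c$ fixed, the efficiency eventually becomes negative and the relative advantage of the optimum shrinks, so Theorem 2(a) only ranks sizes. In Theorem 2(b), by contrast, the advantage is of order $M_T(0)/\ell$. The five-year example combines Japanese and American estimates with an assumed noise law, and does not recompute the American peak. Finally, the efficiency concerns a single company. Portfolios would require the correlations between companies, which the model leaves unspecified.
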